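\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\rc}{\subset\subset}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1)}\ }

\title{Ricci flow from non-collapsed $3$-manifolds with a lower Ricci bound: a short proof of Hochard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hochard's theorem that a non-collapsed three-manifold with Ricci curvature bounded from below can be evolved by the Ricci flow: globally if it is complete, and on a definite interior region otherwise. The volume estimate comes from Liouville's theorem on the geodesic flow, the Ricci estimate from one linear differential inequality, and the curvature estimate from a blow-up without point-picking.
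\end{abstract}

\tableofcontents

\section{Introduction}

By Shi's theorem \cite{Shi}, the Ricci flow can be started from any complete metric of bounded curvature, and it runs for a time determined by the curvature bound. In dimension three much less information determines such a time. Simon \cite{Simon} showed that it suffices to know the constant $v_0>0$ in the conditions
\[
(\mathcal C_3)\qquad \dim M=3,\qquad \Rc g_0\geq -1,\qquad \vol B_{g_0}(x,1)\geq v_0\quad\text{for all }x\in M,
\]
provided that $M$ is compact or has controlled geometry at infinity. Hochard removed this proviso.

\begin{theorem}[Hochard \cite{Hochard}]\label{complete}
There is $\epsilon(v_0)>0$ such that every complete manifold $(M,g_0)$ satisfying $(\mathcal C_3)$ is the initial data of a complete Ricci flow on $M\times[0,\epsilon^2]$.
\end{theorem}

This is a special case of his main result, Theorem \ref{main} below, which allows non-complete initial data and includes estimates on the flow. Our purpose is to prove that result in full by a shorter argument.

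\bigskip

The most economical proof that we know in the literature is due to Simon and Topping \cite{ST1,ST2}, who also obtained stronger estimates. It is surveyed in \cite{Topping} and was developed further in \cite{Lai,McLeodTopping}. Like these authors we use Hochard's scheme, in which the flow is repeatedly restarted after a conformal completion, and we arrange it as a direct induction as in \cite{ST2}. The work lies in three a priori estimates, and this is where the present proof differs.

\begin{itemize}
\item \emph{Volume.} To show that the flow stays non-collapsed, Hochard combines an isoperimetric inequality with Gromov--Hausdorff limits and Cheeger--Colding theory. Simon and Topping give a direct argument, which makes further use of the curvature hypotheses on the flow \cite[Section 11]{ST1}. We use an elementary statement about two fixed metrics, Lemma \ref{metric}, proved by estimating the measure of one set of unit vectors in two ways. Averaging over the geodesic flow is a classical device \cite{Croke,Colding}, but we have not seen it applied to this problem.

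\item \emph{Ricci curvature.} Hochard localizes a logarithmic pinching estimate, and Simon and Topping use a double bootstrap. Both also need a separate local bound for the scalar curvature. We observe that a variant of the quantity used by Simon in \cite{Simon} satisfies a linear inequality, so that one application of a local maximum principle is enough. The principle is a case of a theorem of Lee and Tam \cite{LeeTam}, which Lee and Topping \cite{LeeTopping} applied in a similar way to Ricci pinching. The case that we need has a one-step proof, which we include.

\item \emph{Full curvature.} As in all these works, we blow up and invoke Perelman's theorem on the volume growth of ancient solutions. However, restarting the flow worsens the curvature bound only by a factor that is known in advance. So we only have to improve a given bound by a given factor, and the point-picking argument used in \cite{Hochard,ST1} can be dropped.
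\end{itemize}

Apart from standard comparison geometry and evolution equations, we quote only the classical results stated in Appendix \ref{classical}. No result of \cite{Hochard,ST1,ST2,LeeTam} is assumed.

\section{The main result: a local Ricci flow}

Manifolds are three-dimensional and have no boundary. They need not be complete or connected, and flows are smooth up to the initial time. We write $d_t$ and $B_t$ for the distance and the balls of $g(t)$, and $\rc$ for ``is relatively compact in''. A ball that is relatively compact in an open subset is the same whether it is computed in that subset or in the whole manifold. The eigenvalues of $\Rc$ are at most $2|\Rm|$ in absolute value.

Following \cite{Hochard}, for $r\geq0$ we consider the open sets
\[
(M)_r=\{x\in M\ |\ B_{g_0}(x,r)\rc M\}.
\]
If $x\in (M)_{r+s}$, then $B_{g_0}(x,s)\rc (M)_r$. The hypothesis on the initial data is
\begin{equation}\label{H}\tag{H}
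\Rc g_0\geq -1,\qquad \vol B_{g_0}(x,r)\geq v_0r^3\quad\text{for }0<r<1,\ x\in (M)_r .
\end{equation}
It passes to open subsets of $M$. We may and do assume that $v_0\leq 1$.

\begin{theorem}[{Hochard \cite[Theorem 2.3]{Hochard}}]\label{main}
There are positive constants $K,v,A,\epsilon$, depending only on $v_0$, such that every $(M,g_0)$ satisfying \eqref{H} admits a Ricci flow with $g(0)=g_0$ on
\[
\mathcal M_{A,\epsilon^2}=\{(x,t)\in M\times[0,\epsilon^2]\ |\ x\in (M)_{A\sqrt t}\}.
\]
At every point of this domain with $t>0$ it satisfies
\begin{equation}\label{estimates}
|\Rm g(x,t)|\leq \frac Kt,\qquad \Rc g(x,t)\geq-\frac1t,\qquad \vol_{g(t)}B_t(x,r)\geq vr^3,
\end{equation}
the last inequality for all $0<r\leq\sqrt t$ such that $B_t(x,r)$ is relatively compact in the time slice.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}}

The a priori estimates are gathered in the next statement. It says that a curvature bound which is too weak by a prescribed factor $Q$ improves itself.

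\begin{proposition}\label{apriori}
There is $v=v(v_0)>0$ such that for every $Q\geq1$ there are $K,L\geq1$, depending only on $v_0$ and $Q$, with the following property. Let $(M,g_0)$ satisfy \eqref{H}, let $0<t\leq L^{-2}$, and let $U=B_{g_0}(x,L\sqrt t)\rc M$. Let $g(s)$ be a Ricci flow on $U\times[0,t]$ with
\[
g(0)=g_0,\qquad |\Rm g(s)|\leq \frac{QK}{s}\quad\text{for }0<s\leq t.
\]
Then $B_t(x,\sqrt t)\rc U$, and \eqref{estimates} holds at $(x,t)$ for all $0<r\leq\sqrt t$.
\end{proposition}

Suppose that a flow with $|\Rm|\leq QK/s$ has been built up to time $t$. After a margin of width comparable to $\sqrt t$ is discarded, the proposition gives \eqref{estimates} at time $t$. We then complete the metric conformally and restart the flow by Shi's theorem. This multiplies the curvature bound by a factor that depends on $v$ alone, and we take that factor for $Q$. The flow is thus prolonged to a time $\theta t$, with a fixed $\theta>1$, and the discarded margins form a geometric series. The argument closes because $v$ does not depend on $Q$: the constants are chosen in the order $v,Q,K,L$.

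Sections \ref{evolution} to \ref{proofapriori} prove Proposition \ref{apriori}. Section \ref{construction} carries out the induction, and Section \ref{conclusion} concludes. Appendix \ref{appmax} proves the maximum principle, and Appendix \ref{classical} lists the quoted results (B1)--(B6).

\section{Evolution of distances and curvature}\label{evolution}

In this section $g(t)$ is a Ricci flow on $M\times[0,T]$, and $x\in M$, $r>0$, $K\geq1$ are such that
\begin{equation}\label{decay}
B_0(x,r)\rc M,\qquad |\Rm g(t)|\leq \frac Kt\quad\text{on }B_0(x,r)\times(0,T].
\end{equation}

\subsection{Distances}

The following consequence of the Hamilton--Perelman estimate is well known; compare the shrinking balls lemma of \cite{ST1}.

\begin{lemma}\label{distance}
Under \eqref{decay}, $d_t\big(x,M\setminus B_0(x,r)\big)\geq r-14\sqrt{Kt}$. In particular, $B_t(x,r-14\sqrt{Kt})\subset B_0(x,r)$.
\end{lemma}

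\begin{proof}
Call the left-hand side $D(t)$. We may assume that it is finite. It is then realized by a minimizing $g(t)$-geodesic $\gamma$ in the compact set $\overline{B_0(x,r)}$, and it is Lipschitz in $t$. Wherever $D$ is differentiable, (B1a) gives $D'(t)=-\int_\gamma\Rc(\dot\gamma,\dot\gamma)\geq-7\sqrt{K/t}$. Integrate, using $D(0)\geq r$.
\end{proof}

\subsection{A linear inequality for the Ricci tensor}

Put $\Box=\partial_t-\Delta_{g(t)}$. We say that $\Box u\leq F$ at a point \emph{in the barrier sense} if, for every $\alpha>0$, there is a smooth function $\tilde u\leq u$ near the point, with $\tilde u=u$ and $\Box\tilde u\leq F+\alpha$ at the point. The opposite inequality is defined by changing signs. The next lemma is proved in Appendix \ref{appmax}.

\begin{lemma}\label{maximum}
There is $\tau_0(K)>0$ with the following property. Assume \eqref{decay} with $r=1$ and $T\leq\tau_0$. Let $u$ be a continuous function on $B_0(x,1)\times[0,T]$ such that
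\[
u(\cdot,0)<0,\qquad u\leq\frac Kt,\qquad \Box u\leq\frac Kt\,u\ \text{ in the barrier sense wherever }u>0.
\]
Then $u(x,t)\leq1$ for all $t\in[0,T]$.
\end{lemma}

It yields both the lower Ricci bound of \cite[Lemma 2.2]{ST1} and a form of Chen's local estimate \cite[Theorem 3.1]{Chen}.

\begin{proposition}\label{curvature}
There is $\tau(K)>0$ such that, under \eqref{decay}, the following hold for $t\leq\min(T,\tau r^2)$.
\begin{itemize}
\item[(a)] If $\Rc g(0)\geq-r^{-2}$ on $B_0(x,r)$, then $\Rc g(x,t)\geq-11Kr^{-2}$.
\item[(b)] If $|\Rm g(0)|\leq r^{-2}$ on $B_0(x,r)$, then $|\Rm g(x,t)|\leq4r^{-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
By scaling we take $r=1$, and we consider only times $t\leq\tau\leq\frac12$.

\step{a} Let $\lambda\leq\mu\leq\nu$ be the eigenvalues of $\Rc$. Set
\[
S=\mu+\nu,\qquad u=-\lambda-2(1+tS)=-(1-2t)\lambda-2-2t\Sc .
\]
Then $u(\cdot,0)\leq-1$, $|S|\leq4K/t$ and $u\leq 6K/t$.

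Consider a point of space-time where $u>0$. There $\lambda<0$, since otherwise $S\geq0$ and $u<0$. Extend a unit eigenvector for $\lambda$ to a unit vector field $e$, by radial parallel transport in space and by $\partial_te=\Rc(e)$ in time. Put $\tilde\lambda=\Rc(e,e)$ and $\tilde S=\Sc-\tilde\lambda$. Since $\tilde\lambda\geq\lambda$ and $1-2t\geq0$, the smooth function $\tilde u=-\tilde\lambda-2(1+t\tilde S)$ touches $u$ from below. At the point, Hamilton's equations \cite{Hamilton82} read
\[
\Box\tilde\lambda=\lambda S+(\mu-\nu)^2,\qquad \Box\Sc=2(\lambda^2+\mu^2+\nu^2).
\]
As $\lambda<0$ and $2\lambda\leq S$, it follows that
\[
\Box\tilde\lambda\geq\lambda S,\qquad \Box\tilde S=S^2+\lambda(2\lambda-S)\geq S^2 .
\]
Therefore
\[
\Box\tilde u\leq-\lambda S-2S-2tS^2=Su\leq\frac{4K}t\,u .
\]
Lemma \ref{maximum}, with $6K$ in place of $K$, gives $u(x,t)\leq1$ if $\tau\leq\tau_0(6K)$. That is, $-\lambda\leq3+2tS\leq11K$ at $(x,t)$.

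\step{b} There is a universal $c\geq1$ such that $\Box|\Rm|\leq c|\Rm|^2$ wherever $\Rm\neq0$. Take $\tau\leq1/(9c)$, so that $b=2+9ct\leq3$, and set $u=|\Rm|-b$. Wherever $u>0$,
\[
\Box u\leq c\,(|\Rm|^2-b^2)\leq 2c\,|\Rm|\,u\leq\frac{2cK}{t}\,u .
\]
If $\tau\leq\tau_0(2cK)$, Lemma \ref{maximum} gives $|\Rm g(x,t)|\leq 1+b\leq4$.
\end{proof}

\section{A lemma on two metrics}

Suppose that $h\leq g$, and that minimizing $g$-geodesics have almost the same length for $h$ as for $g$. Then most of their tangent vectors have almost the same norm for the two metrics. If $g$ is non-collapsed, these vectors fill a definite part of the unit tangent bundle. But at a point where $h$ has a small eigenvalue, such vectors are confined to a thin band of the unit sphere. So $h$ must be comparable to $g$ on a set of definite volume.

\begin{lemma}\label{metric}
For $v_0\in(0,1]$ there is $\delta(v_0)\in(0,\frac14)$ with the following property. Let $g,h$ be Riemannian metrics on $M$, and let $B=B_g(x,2)\rc M$. Assume that
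\begin{itemize}
\item[(a)] $\Rc g\geq-1$ and $h\leq g$ on $B$;
\item[(b)] $\vol_gB_g(y,1)\geq v_0$ for all $y\in B_g(x,1)$;
\item[(c)] every minimizing $g$-geodesic of length $\ell\leq1$ that starts in $B_g(x,1)$ has $h$-length at least $\ell-\delta$.
\end{itemize}
Then $\vol_hB\geq v_0^2/(32\pi)$.
\end{lemma}

\begin{proof}
Put
\[
a=\Big(\frac{v_0}{4\pi}\Big)^{1/3}<1,\qquad \sigma=\frac{v_0^2}{1600\pi},\qquad \delta=\frac{a\sigma^2}{4}.
\]
We work in the unit tangent bundle of $g$. The geodesic flow $\phi_s$ preserves the Liouville measure $m$, which is the product of $dV_g$ with the area of the fibres. By Bishop's inequality, the volume density of $g$ in polar coordinates is at most $2\sinh^2(r/\sqrt2)$ along minimizing geodesics in $B$. This is at most $\frac32r^2$ for $r\leq1$, and integration also gives $\vol_gB\leq50$. We estimate from both sides the measure of
\[
E=\{\text{$g$-unit vectors $w$ based in $B$}\ |\ 1-|w|_h^2\leq\sigma^2\}.
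\]

\step{i} \emph{Many geodesics are minimizing.} Let $\Gamma$ be the set of unit vectors based in $B_g(x,1)$ whose geodesic is minimizing on $[0,a]$. It is relatively closed, hence measurable. Let $\Gamma_y$ be its fibre over $y\in B_g(x,1)$. In polar coordinates at $y$,
\[
v_0\leq\vol_gB_g(y,1)\leq4\pi\cdot\frac{a^3}2+\frac12\operatorname{area}\Gamma_y=\frac{v_0}2+\frac12\operatorname{area}\Gamma_y .
\]
Thus $\operatorname{area}\Gamma_y\geq v_0$, and $m(\Gamma)\geq v_0\vol_gB_g(x,1)\geq v_0^2$.

\step{ii} \emph{Lower bound.} Let $w\in\Gamma$. Its geodesic stays in $B$ for $0\leq s\leq a$, and by (a) and (c),
\[
\int_0^a\big(1-|\phi_sw|_h^2\big)\,ds\leq2\int_0^a\big(1-|\phi_sw|_h\big)\,ds\leq2\delta=\frac{a\sigma^2}2 .
\]
The first integrand is non-negative, and it exceeds $\sigma^2$ when $\phi_sw\notin E$. So $\phi_sw\in E$ for at least half of the times $s\in[0,a]$. By Fubini's theorem and the invariance of $m$,
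\[
\frac a2\,m(\Gamma)\leq\int_0^am\{w\in\Gamma\ |\ \phi_sw\in E\}\,ds\leq a\,m(E).
\]
Hence $m(E)\geq v_0^2/2$.

\step{iii} \emph{Upper bound.} Let $y\in B$. Suppose first that $h$ has an eigenvalue at most $\frac34$ with respect to $g$ at $y$, with unit eigenvector $e$. Since $h\leq g$, every unit vector satisfies $1-|w|_h^2\geq\frac14g(w,e)^2$. The fibre $E_y$ then lies in the band $|g(w,e)|\leq2\sigma$, whose area is $8\pi\sigma$. If there is no such eigenvalue, then $dV_h/dV_g\geq(\frac34)^{3/2}\geq\frac12$ at $y$, and $\operatorname{area}E_y\leq4\pi\leq8\pi\,dV_h/dV_g$. Integrating over $B$,
\[
m(E)\leq8\pi\sigma\vol_gB+8\pi\vol_hB\leq\frac{v_0^2}4+8\pi\vol_hB .
\]
Comparison with (ii) proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{apriori}}\label{proofapriori}

We first show that a lower volume bound improves a curvature bound by any prescribed factor. The idea of the blow-up is Perelman's \cite[Section 11]{Perelman}; see also \cite{Simon}.

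\begin{lemma}\label{blowup}
For $v>0$ and $Q\geq1$ there is $K(v,Q)\geq1$ with the following property. Let $g(s)$ be a Ricci flow on $M\times[t/2,t]$ such that $B_t(x,\sqrt t)\rc M$ and
\[
|\Rm|\leq\frac{2QK}t\ \text{ on }B_t(x,\sqrt t)\times[t/2,t],\qquad \vol_{g(t)}B_t(x,r)\geq vr^3\ \text{ for }0<r\leq\sqrt t .
\]
Then $|\Rm g(x,t)|\leq K/t$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $K=i\in\mathbb N$. Rescale it by the factor $i/t$, and shift the final time to $0$. We obtain flows with $|\Rm|\leq2Q$ on $B_0(x_i,\sqrt i)\times[-i/2,0]$, with $|\Rm|>1$ at $(x_i,0)$, and with $\vol B_0(x_i,r)\geq vr^3$ for $r\leq\sqrt i$. By (B4) and (B5), a subsequence converges to a complete non-flat ancient flow $h(s)$, $s\leq0$, with base point $y$. It satisfies $|\Rm|\leq2Q$ and $\vol_{h(0)}B_0(y,r)\geq vr^3$ for all $r>0$.

By (B6a) the limit has non-negative sectional curvature, so $h(s)\geq h(0)$. By (B1a), $d_s\leq d_0+7\sqrt{2Q}\,|s|$. Hence
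\[
\vol_{h(s)}B_s\big(y,r+7\sqrt{2Q}\,|s|\big)\geq vr^3\qquad\text{for all }r>0.
\]
Letting $r\to\infty$ and using the Bishop--Gromov inequality, we see that every ball of every time slice has volume ratio at least $v$. This contradicts (B6b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By the Bishop--Gromov inequality there is a universal $c_0>0$ such that $\vol B(x,r)\geq c_0r^3\vol B(x,3)$ for $r\leq3$, whenever $B(x,3)$ is relatively compact and has $\Rc\geq-1$. Define
\[
v=\frac{c_0v_0^2}{32\pi},\qquad K=K(v,Q)\ \text{ as in Lemma \ref{blowup}},\qquad K_1=QK,\qquad R=\sqrt{11K_1}.
\]
The conclusions are scale invariant, so we rescale the flow to make $U=B_0(x,R+5)$. Since $L\sqrt t\leq1$, lengths are multiplied by at least $R+5$. After rescaling we therefore have $\Rc g(0)\geq-R^{-2}$, and $\vol B_0(y,1)\geq v_0$ for $y\in B_0(x,1)$. The final time, still called $t$, is now $(R+5)^2/L^2$. We fix $L$ so large that
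\begin{equation}\label{small}
t\leq\tau(K_1),\qquad t+14\sqrt{K_1t}\leq\delta(v_0)<\tfrac14 .
\end{equation}

\step{i} Proposition \ref{curvature}(a), applied on $B_0(y,R)$ for each $y\in B_0(x,5)$, gives
\[
\Rc\geq-11K_1R^{-2}=-1\qquad\text{on }B_0(x,5)\times[0,t].
\]
In particular $\Rc g(x,t)\geq-1/t$, and $h=e^{-2t}g(t)$ satisfies $h\leq g(0)$ on $B_0(x,5)$.

\step{ii} Consider a minimizing $g(0)$-geodesic of length $\ell\leq1$ that starts at $y\in B_0(x,1)$. It ends outside $B_0(y,\ell)$. By Lemma \ref{distance} and \eqref{small}, its $h$-length is at least
\[
e^{-t}\big(\ell-14\sqrt{K_1t}\big)\geq\ell-t-14\sqrt{K_1t}\geq\ell-\delta .
\]
Lemma \ref{metric} now gives $\vol_{g(t)}B_0(x,2)\geq\vol_hB_0(x,2)\geq v_0^2/(32\pi)$. Moreover
\[
B_0(x,2)\subset B_t(x,3)\subset B_0(x,4)\rc U,
\]
where the first inclusion follows from $g(t)\leq e^{2t}g(0)$ and the second from Lemma \ref{distance}. By (i) and the choice of $c_0$, we get $\vol_{g(t)}B_t(x,r)\geq vr^3$ for all $r\leq3$, and in particular for $r\leq\sqrt t$.

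\step{iii} On $U\times[t/2,t]$ we have $|\Rm|\leq2QK/t$. So Lemma \ref{blowup} applies, and $|\Rm g(x,t)|\leq K/t$.
\end{proof}

\section{Construction of the flow}\label{construction}

\subsection{Conformal completion}

The next lemma is a lighter version of \cite[Lemma 6.2]{Hochard}. We need no information on the injectivity radius of the new metric. We fix a smooth non-increasing function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$.

\begin{lemma}\label{completion}
There is a universal $C_1\geq1$ with the following property. Let $V\rc M$ be an open subset of a Riemannian manifold $(M,g)$, and let $r>0$. Suppose that for every $x\in V$,
\[
B(x,5r)\rc M,\qquad |\Rm g|\leq r^{-2}\ \text{ on }B(x,5r),\qquad \inj x\geq5r .
\]
Then some open set containing $V$ carries a complete metric $\hat g$ with $\hat g=g$ on $V$ and $|\Rm\hat g|\leq C_1r^{-2}$.
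\end{lemma}

\begin{proof}
Take $r=1$, and let $C$ denote universal constants. Choose a maximal $1$-separated subset $\{x_i\}$ of $V$, which is finite, and set
\[
\psi_i=\chi\big(\tfrac12d(x_i,\cdot)\big),\qquad w=1-\prod_i(1-\psi_i).
\]
The function $\psi_i$ equals $1$ on $B(x_i,1)$ and has compact support in $B(x_i,2)$. By Hessian comparison it is smooth with $|\nabla\psi_i|+|\nabla^2\psi_i|\leq C$. By volume comparison, applied to the disjoint balls $B(x_i,\frac12)$, each point lies in at most $C$ of the balls $B(x_i,2)$. So $w:M\to[0,1]$ is smooth, has compact support, equals $1$ on $V$, and satisfies $|\nabla w|+|\nabla^2w|\leq C$.

Let $\hat g=w^{-2}g$ on $\{w>0\}$. The function $-\log w$ is proper on this set, and $|d\log w|_{\hat g}=|\nabla w|_g\leq C$. Hence $\hat g$ is complete. For $g$-orthonormal vectors $e_1,e_2$, the sectional curvatures are related by
\[
\sec_{\hat g}(e_1,e_2)=w^2\sec_g(e_1,e_2)+w\big(\nabla^2w(e_1,e_1)+\nabla^2w(e_2,e_2)\big)-|\nabla w|^2 .
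\]
The right-hand side is bounded by a universal constant.
\end{proof}

\subsection{The induction}

Take $v=v(v_0)$ from Proposition \ref{apriori} and $\iota=\iota(v)$ from (B4), and set $Q=100\,C_1\iota^{-2}$. Let $K$ and $L$ be the constants of Proposition \ref{apriori} for this $Q$. With $c_1\leq1$ from (B2), define
\[
\theta=1+\frac{c_1}{QK}\leq2,\qquad A_0=\frac{2L}{\sqrt\theta-1},\qquad \epsilon=\frac1L,\qquad t_k=\theta^k\epsilon^2\quad(k\leq0).
\]
All these constants depend only on $v_0$. The choice of $A_0$ means that $A_0\sqrt{t_{k+1}}=(A_0+2L)\sqrt{t_k}$.

\begin{proposition}\label{induction}
Let $(M,g_0)$ satisfy \eqref{H}, and let $N\rc M$ be open. For every sufficiently negative $j$ there is a Ricci flow with $g(0)=g_0$ and $|\Rm g(s)|\leq QK/s$ on
\[
\bigcup_{k=j}^0\ (N)_{A_0\sqrt{t_k}}\times[0,t_k].
\]
\end{proposition}

\begin{proof}
By compactness, Lemma \ref{completion} applies to $g_0$ and $V=N$ for some small $r$. Shi's theorem (B2) then gives a flow of bounded curvature on $N$ for a short time, starting from $g_0$. If $j$ is negative enough, this flow exists on $[0,t_j]$ and satisfies $|\Rm g(s)|\leq QK/s$ there.

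Suppose that the flow has been constructed on $\Omega\times[0,t]$, where $t=t_k$ with $k<0$ and $\Omega=(N)_{A_0\sqrt t}$. We must prolong it to time $t_{k+1}=\theta t$ on $V=(N)_{(A_0+2L)\sqrt t}$, which we may assume non-empty. Note that $V\rc\Omega$.

Proposition \ref{apriori} applies at time $t$ at every point of $(N)_{(A_0+L)\sqrt t}$. For $x\in V$ it gives
\[
B_t(x,\sqrt t)\rc B_0(x,L\sqrt t)\subset(N)_{(A_0+L)\sqrt t}\,,
\]
so $|\Rm g(t)|\leq K/t$ on the whole of $B_t(x,\sqrt t)$. It also gives $\vol_{g(t)} B_t(x,\xi)\geq v\xi^3$ for $\xi=\sqrt{t/K}$. By (B4), $\inj_{g(t)}x\geq\iota\xi$.

We may therefore apply Lemma \ref{completion} to $V\rc(\Omega,g(t))$, with $r=\iota\xi/5$. It produces a complete metric $\hat g$, equal to $g(t)$ on $V$, with
\[
|\Rm\hat g|\leq\frac{25\,C_1K}{\iota^2t}=\frac{QK}{4t}.
\]
By (B2), a Ricci flow starting from $\hat g$ at time $t$ exists for $s\in[t,\theta t]$ and satisfies $|\Rm|\leq QK/(2t)\leq QK/s$. Its restriction to $V$ is the required prolongation. The junction at time $t$ is smooth, because the equation expresses all time derivatives in terms of space derivatives.
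\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Exhaust $M$ by increasing open sets $N_i\rc M$. Let $g_i$ be flows given by Proposition \ref{induction} for $N=N_i$, with starting indices $j_i\to-\infty$.

Fix $k\leq0$ and a compact set $Z\subset(M)_{A_0\sqrt{t_k}}$. For large $i$, the flow $g_i$ is defined on $[0,t_k]$ over a fixed neighbourhood of $Z$. Choose $r>0$, depending only on $g_0$ and this neighbourhood, so that for $x\in Z$ the ball $B_0(x,r)$ is relatively compact in it and has $|\Rm g_0|\leq r^{-2}$. Proposition \ref{curvature}(b) bounds $|\Rm g_i|$ on $Z$ by $4r^{-2}$ up to time $\tau(QK)r^2$. At later times we have the bound $QK/t$.

So the curvatures of the $g_i$ are uniformly bounded on compact subsets of $(M)_{A_0\sqrt{t_k}}\times[0,t_k]$. By (B3), so are their covariant derivatives. Integrating the flow equation from the common initial metric, we find that the $g_i$ are locally uniformly equivalent to $g_0$ and locally bounded in every $C^m$ norm. A diagonal subsequence converges smoothly on compact subsets of each $(M)_{A_0\sqrt{t_k}}\times[0,t_k]$. The limit is a Ricci flow $g$ with $g(0)=g_0$ and $|\Rm g(s)|\leq QK/s$.

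Given $0<t\leq\epsilon^2$, choose $k$ with $t\leq t_k\leq2t$. We see that $g$ is defined on $(M)_{2A_0\sqrt t}\times[0,t]$. Set $A=2A_0+L$. If $x\in(M)_{A\sqrt t}$, then $B_0(x,L\sqrt t)\subset(M)_{2A_0\sqrt t}$, and Proposition \ref{apriori} gives \eqref{estimates} at $(x,t)$. The restriction of $g$ to $\mathcal M_{A,\epsilon^2}$ is the required flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By the Bishop--Gromov inequality, $(\mathcal C_3)$ implies \eqref{H} with a smaller constant. As $g_0$ is complete, $(M)_r=M$ for all $r$, and Theorem \ref{main} gives a flow on $M\times[0,\epsilon^2]$. By Lemma \ref{distance}, $B_t(x,r)\subset B_0(x,r+14\sqrt{Kt})\rc M$ for all $x$ and $r$. Hence every $g(t)$ is complete.
\end{proof}

\begin{remark}
In the complete case, Proposition \ref{curvature}(a) with $r=1$ also gives $\Rc g(t)\geq-11K$ for $t\leq\min(\epsilon^2,\tau(K))$. This recovers the time-independent Ricci bound in the global existence theorem of \cite{ST2}.
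\end{remark}

\appendix

\section{The local maximum principle}\label{appmax}

Lemma \ref{maximum} is a case of \cite[Theorem 1.1]{LeeTam}; see \cite{Flower} for a sharp version. We use the same weight as Lee and Tam, a power of Perelman's cut-off function divided by a power of $t$. Because $u$ is strictly negative at time zero, their two preliminary steps are not needed.

\begin{proof}[Proof of Lemma \ref{maximum}]
Take $\tau_0$ so small that $14\sqrt{K\tau_0}\leq\frac14$, and set
\[
f=d_t(x,\cdot)+14\sqrt{Kt},\qquad \eta=\chi(f),
\]
with $\chi$ as in Section \ref{construction}. By Lemma \ref{distance}, $\eta$ is continuous with compact support in $B_0(x,1)\times[0,T]$. Also $\eta(x,t)=1$. Where $\frac12\leq f<1$ we have $d_t(x,\cdot)\geq\frac14>\sqrt{t/K}$, so (B1b) gives $\Box f\geq0$. Since $\chi'\leq0$, there is a universal $C$ such that
\[
\Box\eta\leq C,\qquad |\nabla\eta|^2\leq C,
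\]
both inequalities being understood for smooth lower barriers.

Let $p=K+1$, $q=2p+2$ and $G=t^{-p}\eta^qu$. By compactness of the support of $\eta$, we have $G\leq0$ for small $t>0$. If $G$ is positive somewhere, it therefore attains its maximum at a point where $t$, $\eta$ and $u$ are positive. Replacing $\eta$ and $u$ by lower barriers, we may compute there as if they were smooth. At that point $\nabla u/u=-q\nabla\eta/\eta$, and
\[
0\leq\Box\log G=-\frac pt+\frac{\Box u}u+q\,\frac{\Box\eta}\eta+(q+q^2)\frac{|\nabla\eta|^2}{\eta^2}\leq-\frac1t+\frac{3Cq^2}{\eta^2}.
\]
So $\eta^2\leq3Cq^2t$ at the maximum. Since $u\leq K/t$,
\[
\max G\leq K\,(\eta^2/t)^{p+1}\leq K(3Cq^2)^{p+1}.
\]
In all cases $u(x,t)\leq K(3Cq^2)^{p+1}t^p$, which is at most $1$ if $\tau_0(K)$ is small enough.
\end{proof}

\section{Classical results used in the proof}\label{classical}

All statements are in dimension three.

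\begin{itemize}
\item[(B1)] \emph{Distance estimates} (Hamilton \cite[Section 17]{HamiltonFormation}, Perelman \cite[Lemma 8.3]{Perelman}). Let $\kappa>0$.

(a) If $\Rc\leq2\kappa^2$ along a minimizing unit speed geodesic $\gamma$, then $\int_\gamma\Rc(\dot\gamma,\dot\gamma)\leq7\kappa$.

(b) In a Ricci flow, suppose that $B_t(x,r)$ is relatively compact and that $\Rc g(t)\leq2\kappa^2$ on it. Then $\Box\,d_t(x,\cdot)\geq-\frac{10}3\kappa$ in the barrier sense wherever $\kappa^{-1}<d_t(x,\cdot)<r$.

\item[(B2)] \emph{Existence} (Shi \cite{Shi}, and Hamilton \cite{Hamilton82} for compact components). There is a universal $c_1\in(0,1]$ such that every complete metric with $|\Rm|\leq\Lambda$ is the initial data of a Ricci flow on $[0,c_1/\Lambda]$ with $|\Rm|\leq2\Lambda$.

\item[(B3)] \emph{Shi's local estimates up to the initial time} (\cite[Theorem 14.16]{ChowII}). Let $Z$ be a compact subset of a Riemannian manifold $(U,g_0)$, and let $\Lambda,T>0$ and $m\in\mathbb N$. There is a constant, depending only on these data, that bounds $|\nabla^m\Rm|$ on $Z\times[0,T]$ for every Ricci flow on $U\times[0,T]$ with $g(0)=g_0$ and $|\Rm|\leq\Lambda$.

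\item[(B4)] \emph{Injectivity radius} (Cheeger--Gromov--Taylor \cite{CGT}). For $v>0$ there is $\iota(v)\in(0,1]$ with the following property. If $B(x,r)$ is relatively compact, $|\Rm|\leq r^{-2}$ on it and $\vol B(x,r)\geq vr^3$, then $\inj x\geq\iota r$.

\item[(B5)] \emph{Compactness} (Hamilton \cite{HamiltonCompactness}; for the local form see \cite[Chapter 5]{MorganTian}). Let $(M_i,g_i(t),x_i)$, $t\in[-T_i,0]$, be pointed Ricci flows with $B_0(x_i,R_i)\rc M_i$, where $R_i,T_i\to\infty$. Suppose that $|\Rm|\leq\Lambda$ on $B_0(x_i,R_i)\times[-T_i,0]$ and that $\inf_i\inj_{g_i(0)}x_i>0$. Then a subsequence converges smoothly, in the pointed sense, to a complete Ricci flow on $(-\infty,0]$.

\item[(B6)] \emph{Ancient flows.} Consider a complete connected Ricci flow on $(-\infty,0]$ with bounded curvature.

(a) Its sectional curvature is non-negative (Hamilton--Ivey; see \cite[Corollary 9.8]{ChowKnopf}).

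(b) If there is $v>0$ such that $\vol_{g(t)}B_t(x,r)\geq vr^3$ for all $x$, $t$ and $r$, then it is flat. Indeed, a $\kappa$-solution has zero asymptotic volume ratio (Perelman \cite[11.4]{Perelman}; see also \cite{KleinerLott}).
\end{itemize}

\end{document}
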